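\documentclass[a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\rst}{\operatorname{rst}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title{Finitely generated RFRS branch groups of intermediate growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We construct finitely generated branch groups that are RFRS and have intermediate word growth. This gives a positive answer to Question 8 of \cite{FMN}. The growth can be prescribed: for every $\alpha\in[\alpha_0,1)$, where $\alpha_0=0.7674\ldots$ is the growth exponent of the first Grigorchuk group, one of our groups has growth $\exp(r^{\alpha+o(1)})$. Further, no subexponential function bounds the growth of all of them. The groups are left-orderable and act on the binary tree.
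\end{abstract}

\section{Introduction}

Residually finite rationally solvable (RFRS) groups were introduced by Agol \cite{Agol} in his work on virtual fibring of $3$-manifolds, and Kielak \cite{Kielak} extended the fibring theory to all finitely generated groups in this class. The classical examples, such as right-angled Artin groups, are linear and so cannot have intermediate growth. Fari\~na-Asategui, Merladet Urig\"uen and Ng \cite{FMN} recently showed that the class is much wider. They prove that the Basilica group, which has exponential growth, is RFRS. They also find RFRS subgroups of finite index in certain growing GGS-groups of Skipper and Thillaisundaram \cite{ST}. These were the first left-orderable branch groups, and their growth is left open in \cite{FMN}. Noting that branch groups are the main source of residually finite groups of intermediate growth, they ask whether a RFRS group of intermediate growth exists \cite[Question 8]{FMN}. We show that it does, and that it can be taken to be a branch group. If the branch property is not required, there is also a shorter answer. We observe in Remark \ref{rem_GM} that the left-orderable group studied by Grigorchuk and Mach\`{\i} \cite{GM} is RFRS. That group has non-trivial centre and is therefore not branch.

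\medskip

Our group $H$ depends on a sequence of powers of $2$. For every admissible sequence it is a finitely generated RFRS branch group (Theorem \ref{thm_RFRS}) of intermediate growth (Theorem \ref{thm_intermediate}). We give upper and lower bounds for its growth function $\gamma_H$ in terms of the sequence. They are close enough to show that $\log\log\gamma_H(r)/\log r$ can be made to converge to any given $\alpha\in[\alpha_0,1)$ (Theorem \ref{thm_exponent}). Here $\alpha_0$ is the exponent of the first Grigorchuk group, determined by Bartholdi \cite{Bartholdi} and Erschler and Zheng \cite{EZ}. For groups without the RFRS and branch conditions, growth in this range was realized by Bartholdi and Erschler \cite{BE1,BE2} and Brieussel \cite{Brieussel}, using permutational wreath products. We also show that $\gamma_H$ can exceed any given subexponential function at infinitely many radii (Theorem \ref{thm_fast}). We do not know whether a RFRS group of intermediate growth can have exponent smaller than $\alpha_0$.

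\medskip

The group $H$ has index $2$ in a spinal group $G$, obtained from Grigorchuk's group \cite{Grigorchuk} by enlarging the valency on a sparse set of levels. Fink \cite{Fink} used cyclic groups of unbounded order to give a directed generator infinite order in the abelianization. We use this device, and her term \emph{spine}, to replace the Klein four-group in Grigorchuk's construction by $\Z^2$. The passage from $G$ to $H$ follows \cite[Section 5]{FMN}. For the upper bound on growth we use the weights of \cite{Bartholdi}, and for the lower bound a signed version of a substitution from \cite{BE1}. All the properties of these tools that we need are proved below.

\section{Rooted Trees and RFRS Groups}

This section fixes notation. We refer to \cite{BGS} for background on branch groups.

\subsection{Trees and Automorphisms}

Let $(l_n)_{n\geq0}$ be a sequence of integers $l_n\geq2$. We write $T_n$ for the rooted tree whose vertices are the finite strings $x_nx_{n+1}\cdots x_j$ with $x_i\in\Z/l_i\Z$, the root being the empty string. Put $T=T_0$. The $n$-th level $\Omega(n)$ of $T$ has
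\[m_n=l_0l_1\cdots l_{n-1}\]
vertices, and the subtree below each of them is identified with $T_n$.

Automorphisms act on the right, and $g^h=h^{-1}gh$. The \emph{section} $g|_v$ of $g$ at a vertex $v$ is defined by $(vu)^g=v^gu^{g|_v}$. An automorphism of $T_n$ is \emph{rooted} if it changes only the first letter of each string. Every $g\in\Aut T_n$ has a unique expression
\[g=(g|_0,\dots,g|_{l_n-1})\,\pi\]
with $\pi$ rooted.

For $\Gamma\leq\Aut T$ let $\St_\Gamma(n)$ be the subgroup fixing $\Omega(n)$ pointwise. Let $\rst_\Gamma(v)$ be the subgroup fixing all vertices outside the subtree below $v$, and put $\rst_\Gamma(n)=\prod_{v\in\Omega(n)}\rst_\Gamma(v)$. We use the same notation for subgroups of $\Aut T_n$.

\begin{definition}
A group $\Gamma\leq\Aut T$ is a \emph{branch group} if it is transitive on every level and every $\rst_\Gamma(n)$ has finite index in $\Gamma$.
\end{definition}

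\subsection{RFRS Groups}

\begin{definition}[Agol \cite{Agol}]\label{def_RFRS}
A group $\Gamma$ is \emph{RFRS} if it has a chain $\Gamma=\Gamma_0\geq\Gamma_1\geq\cdots$ of normal subgroups of finite index with trivial intersection, such that $\Gamma_{n+1}$ contains the kernel of $\Gamma_n\to H_1(\Gamma_n;\Q)$ for all $n$.
\end{definition}

The last condition holds as soon as $\Gamma_{n+1}$ contains the kernel of some homomorphism from $\Gamma_n$ to a free abelian group. A RFRS group is locally indicable. Indeed, a non-trivial finitely generated subgroup lies in a last term $\Gamma_n$ of the chain, and then has non-zero image in $H_1(\Gamma_n;\Q)$. In particular RFRS groups are left-orderable.

\section{The Construction}

Fix integers $e_k\geq2$ for $k\geq2$, with $e_k\to\infty$. We call the levels $n=k^2$ with $k\geq2$ \emph{special}, and set
\[l_n=\begin{cases}2^{e_k}&\text{if $n=k^2$ is special,}\\ 2&\text{otherwise.}\end{cases}\]
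No two special levels are adjacent. The number $K_N$ of special levels $n<N$ is at most $\sqrt N$.

\subsection{The Generators}

Let $B=\Z^2$, written additively, and define $\lambda_n\colon B\to\Z$ by
\[\lambda_n(p,q)=p,\quad q,\quad p+q\qquad\text{for }n\equiv0,\ 1,\ 2\pmod 3\text{ respectively.}\]
Any two consecutive maps $\lambda_n,\lambda_{n+1}$ form a basis of $\operatorname{Hom}(B,\Z)$. The six vectors
\[\pm(1,0),\qquad\pm(0,1),\qquad\pm(1,-1)\]
will be called \emph{roots}. They fall into three \emph{classes} $\{\pm\beta\}$. Each $\lambda_n$ vanishes on one class and takes the values $\pm1$ on each of the other two. Every root is a sum of two roots, one from each of the other two classes.

Let $a_n$ be the rooted automorphism of $T_n$ that adds $1$ to the first letter. For $\beta\in B$ define $b_n(\beta)\in\Aut T_n$ recursively by
\begin{equation}\label{eq_b}
b_n(\beta)=\bigl(b_{n+1}(\beta),\ a_{n+1}^{\lambda_n(\beta)},\ 1,\dots,1\bigr).
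\end{equation}
Each $b_n$ is a homomorphism. We study the groups
\[G_n=\langle a_n,b_n(B)\rangle,\qquad G=G_0.\]
If all $l_n$ were equal to $2$, then $b_n$ would factor through $B/2B$ and $G$ would be the first Grigorchuk group. The special levels prevent this.

\begin{lemma}\label{lem_faithful}
Each $b_n$ is injective.
\end{lemma}

\begin{proof}
For $j\geq n$ the section of $b_n(\beta)$ at the vertex $0^{j-n}1$ is $a_{j+1}^{\lambda_j(\beta)}$. So if $b_n(\beta)=1$, then $l_{j+1}$ divides $\lambda_j(\beta)$ for all $j\geq n$. Take $j=k^2-1$. Then $j\equiv2\pmod3$ if $3$ divides $k$, and $j\equiv0\pmod 3$ otherwise. As $e_k\to\infty$, we get $\lambda_2(\beta)=\lambda_0(\beta)=0$, and so $\beta=0$.
\end{proof}

\begin{lemma}\label{lem_sections}
The first level sections of elements of $G_n$ lie in $G_{n+1}$. The homomorphism $\St_{G_n}(1)\to G_{n+1}$, $g\mapsto g|_0$, is onto. The group $G$ is transitive on every level.
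\end{lemma}

\begin{proof}
The first statement holds for the generators. The sections at $0$ of $b_n(\beta)$ and of $a_nb_n(\beta)a_n^{-1}$ are $b_{n+1}(\beta)$ and $a_{n+1}^{\lambda_n(\beta)}$, and these elements generate $G_{n+1}$. Each $G_n$ is transitive on the first level of $T_n$, so the last statement follows by induction.
\end{proof}

\subsection{Words and Spines}

A \emph{word of level $n$} is an expression
\[w=c_0\,b_n(\beta_1)\,c_1\cdots b_n(\beta_s)\,c_s,\qquad c_i\in\langle a_n\rangle,\quad\beta_i\in B.\]
The vectors $\beta_i$ are its \emph{spines}, and they are allowed to be zero. The word is \emph{reduced} if $c_1,\dots,c_{s-1}$ are non-trivial. Any word can be reduced by repeatedly \emph{merging} spines, that is, by replacing $b_n(\beta)b_n(\beta')$ with $b_n(\beta+\beta')$.

Define the \emph{position} $k_i\in\Z/l_n\Z$ of the $i$-th spine by $c_0\cdots c_{i-1}=a_n^{-k_i}$. In $G_n$ we then have
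\[w=b_n(\beta_1)^{a_n^{k_1}}\cdots b_n(\beta_s)^{a_n^{k_s}}\cdot c_0\cdots c_s.\]
By \eqref{eq_b}, the section of this element at $x$ is found by running through $i=1,\dots,s$ and writing down
\begin{equation}\label{eq_rule}
b_{n+1}(\beta_i)\quad\text{if }k_i=x,\qquad\qquad a_{n+1}^{\lambda_n(\beta_i)}\quad\text{if }k_i=x-1.
\end{equation}
Multiplying adjacent powers of $a_{n+1}$ and then merging gives a reduced word of level $n+1$, which we denote by $w|_x$. Iterating, we obtain a word $w|_v$ for every vertex $v$.

\begin{lemma}\label{lem_words}
Let $w$ be as above.
\begin{enumerate}[(a)]
\item The spines of $w|_x$ arise by merging the spines of $w$ in position $x$.
\item The number of spines of $w|_x$ is at most $1+|\{i:k_i=x-1,\ a_{n+1}^{\lambda_n(\beta_i)}\neq1\}|$.
\item If $w$ is reduced, then $w|_x$ has at most $\lceil s/2\rceil$ spines.
\end{enumerate}
\end{lemma}

\begin{proof}
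Part (a) is clear from \eqref{eq_rule}. Between two consecutive spines of $w|_x$ at least one non-trivial power of $a_{n+1}$ was written down, which gives (b). In a reduced word $k_i\neq k_{i+1}$ for all $i$, which gives (c).
\end{proof}

\subsection{Rigid Stabilizers}

\begin{lemma}\label{lem_rigid}
The subgroup $R_n=\{g\in G_{n+1}:(g,1,\dots,1)\in G_n\}$ has finite index in $G_{n+1}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem_sections} it is normal in $G_{n+1}$. Put $l=l_{n+1}$. By \eqref{eq_b}, $R_n$ contains $b_{n+1}(\beta)$ whenever $l$ divides $\lambda_n(\beta)$. Choose $\beta_0$ with $\lambda_n(\beta_0)=1$ and $\lambda_{n+1}(\beta_0)=0$, and put $b=b_{n+1}(\beta_0)$. Then $G_{n+1}/R_n$ is generated by the images of $a_{n+1}$ and $b$, and $b^l\in R_n$. Since $b=(b_{n+2}(\beta_0),1,\dots,1)$, the conjugates of $b$ by the powers of $a_{n+1}$ commute with each other. Hence $G_{n+1}/R_n$ is a quotient of the finite group $C_l\wr C_l$.
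\end{proof}

\begin{theorem}\label{thm_branch}
The group $G$ is a branch group.
\end{theorem}

\begin{proof}
Let $L_n\leq G_n$ consist of the sections at $0^n$ of the elements of $\rst_G(0^n)$. Then $L_0=G$, and $L_{n+1}$ contains $\{g\in R_n:(g,1,\dots,1)\in L_n\}$. If $L_n$ has finite index in $G_n$, this subgroup has finite index in $R_n$. By Lemma \ref{lem_rigid} and induction, every $L_n$ has finite index in $G_n$.

Taking sections embeds $\St_G(n)$ in $G_n^{m_n}$. As $G$ is transitive on $\Omega(n)$, the image of $\rst_G(n)$ is a product of $m_n$ conjugates of $L_n$. So $\rst_G(n)$ has finite index in $\St_G(n)$, and hence in $G$.
\end{proof}

\section{Abelianization}

In this section we show that the sum of the spines of a word depends only on the element it represents. These sums control the action on the tree, and this yields the RFRS property for a subgroup of index $2$.

\subsection{The Sum of the Spines}

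\begin{prop}\label{prop_tau}
There is a homomorphism $\tau_n\colon G_n\to B$ with $\tau_n(a_n)=0$ and $\tau_n(b_n(\beta))=\beta$ for all $\beta\in B$.
\end{prop}

\begin{proof}
We have to show that the spines of a word $w$ representing the identity sum to zero. We may assume that $w$ is reduced. We use induction on the number $s$ of spines, for all levels at once. The case $s=0$ is trivial. If $s=1$, the action on the first level shows that $c_0c_1=1$. Then $b_n(\beta_1)=1$, and $\beta_1=0$ by Lemma \ref{lem_faithful}.

Let $s\geq2$. Each $w|_x$ represents the identity and has at most $\lceil s/2\rceil<s$ spines, so its spines sum to zero. Summing over $x$ and using Lemma \ref{lem_words}(a) gives the claim for $w$.
\end{proof}

\begin{lemma}\label{lem_control}
Let $g\in G_n$ and $x\in\Z/l_n\Z$. Then $g|_x$ acts on the first level of $T_{n+1}$ as $a_{n+1}^{j}$, where $j=\lambda_n\bigl(\tau_{n+1}(g|_{x-1})\bigr)$.
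\end{lemma}

\begin{proof}
Represent $g$ by a word, and let $\beta$ be the sum of its spines in position $x-1$. By \eqref{eq_rule} we have $\tau_{n+1}(g|_{x-1})=\beta$, and the exponents of $a_{n+1}$ written down at $x$ add up to $\lambda_n(\beta)$.
\end{proof}

\subsection{The Subgroup $H$}

Let $\varepsilon\colon G\to\Z/2\Z$ be the homomorphism given by the action on the first level. Define
\[H=\{g\in G:\varepsilon(g)\equiv\lambda_0(\tau_0(g))\pmod2\}.\]
This subgroup has index $2$ in $G$.

\begin{theorem}\label{thm_RFRS}
The group $H$ is a finitely generated branch group. It is RFRS, with the level stabilizers $H_n=\St_H(n)$ as a chain.
\end{theorem}

\begin{proof}
The group $H$ is finitely generated because $G$ is. The element $b_0((1,0))$ lies outside $H$ and fixes every vertex $0^n$. Hence $H$ has the same orbit of $0^n$ as $G$, and so it is transitive on every level. The subgroups $\rst_H(v)=H\cap\rst_G(v)$ have finite index in $\rst_G(v)$. By Theorem \ref{thm_branch}, $H$ is a branch group.

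The subgroups $H_n$ are normal of finite index in $H=H_0$ and intersect trivially. Consider the homomorphism
\[\varphi_n\colon H_n\to B^{\Omega(n)},\qquad g\mapsto\bigl(\tau_n(g|_v)\bigr)_{v\in\Omega(n)}.\]
Its target is free abelian, so it suffices to show that $\ker\varphi_n\leq H_{n+1}$. For $n=0$ this follows from the definition of $H$. Let $n\geq1$ and $g\in\ker\varphi_n$. Applying Lemma \ref{lem_control} to $g|_u\in G_{n-1}$ for each $u\in\Omega(n-1)$, we see that every section of $g$ on level $n$ fixes the first level of $T_n$. Thus $g\in H_{n+1}$.
\end{proof}

\begin{cor}
The group $H$ is left-orderable and acts as a branch group on the binary tree.
\end{cor}

\begin{proof}
Left-orderability holds for all RFRS groups. Write each letter of $\Z/2^{e_k}\Z$ in base $2$, starting with the least significant digit. This subdivides $T$ into the binary tree. Translations of $\Z/2^{e_k}\Z$ preserve the subdivision, so $H$ acts on it, transitively on each level. Every rigid level stabilizer for the new tree contains one for $T$.
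\end{proof}

\begin{remark}\label{rem_GM}
The group $\Gamma$ of intermediate growth in \cite{GM}, see also \cite{Navas}, acts faithfully on $\Z^{\mathbb N}$. One generator $\bar a$ adds $1$ to the first coordinate. Every element translates each coordinate by an amount that depends only on the parities of the preceding ones. The transformations of $\Z^n$ of this kind form a group $P_n\cong(P_{n-1}\times P_{n-1})\rtimes\Z$, where a generator of $\Z$ exchanges the two factors. Each $P_n$ is poly-$\Z$ and virtually abelian. By a theorem of Okun and Schreve \cite[Theorem 6.3]{OS}, a finitely generated group is RFRS if and only if it is residually (poly-$\Z$ and virtually abelian). Hence $\Gamma$ is RFRS. But $\bar a^2$ is central, whereas branch groups have trivial centre. We make no further use of this remark.
\end{remark}

\section{Growth}

We generate $G$ by $a_0$ and the elements $b_0(\beta)$ with $\beta$ a root. Let $\gamma(r)$ be the number of elements of length at most $r$. Write $f\preccurlyeq g$ if there is a constant $C$ with $f(r)\leq g(Cr)$ for all $r\geq1$. The growth function $\gamma_H$ of the finite index subgroup $H$ satisfies $\gamma\preccurlyeq\gamma_H\preccurlyeq\gamma$, so it is enough to estimate $\gamma$.

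\subsection{Weights}

Let $\eta=0.8105\ldots$ be the real root of $\eta^3+\eta^2+\eta=2$, and put
\[\mu=1-\eta^3=0.467\ldots,\qquad\alpha_0=\frac{\log2}{\log(2/\eta)}=0.7674\ldots.\]
If $\beta\notin2B$, then exactly one $t\in\{0,1,2\}$ makes $\lambda_{n+t}(\beta)$ even. We call $t$ the \emph{type} of $\beta$ on level $n$. Passing from level $n$ to level $n+1$ lowers the type by $1$ modulo $3$. Define the \emph{weight}
\[\|\beta\|_n=\begin{cases}\eta^{2-t}&\text{if $\beta$ has type $t$ on level $n$,}\\ \mu&\text{if }\beta\in2B.\end{cases}\]
All weights lie in $[\mu,1]$. The weight $\|w\|$ of a word of level $n$ is the sum of the weights of its spines.

The function $\nu_n(\beta)=\|\beta\|_n-\mu$ depends only on $\beta$ modulo $2B$. It vanishes on $2B$ and takes the values $1-\eta$, $1-\eta^2$ and $\eta^3$ on the types $0$, $1$ and $2$. The last value is the sum of the other two, so
\begin{equation}\label{eq_subadd}
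\nu_n(\beta+\beta')\leq\nu_n(\beta)+\nu_n(\beta').
\end{equation}

Put $\theta_n=3$ if $n+1$ is special, and $\theta_n=\eta$ otherwise.

\begin{lemma}\label{lem_contract}
Every word $w$ of level $n$ satisfies $\sum_x\|w|_x\|\leq\theta_n\|w\|+\mu l_n$.
\end{lemma}

\begin{proof}
Put $\chi(\beta)=1$ if $a_{n+1}^{\lambda_n(\beta)}\neq1$, and $\chi(\beta)=0$ otherwise. Parts (a) and (b) of Lemma \ref{lem_words}, together with \eqref{eq_subadd}, give
\[\sum_x\|w|_x\|\leq\mu l_n+\sum_{i=1}^s\bigl(\mu\chi(\beta_i)+\nu_{n+1}(\beta_i)\bigr).\]
It remains to check that $\mu\chi(\beta)+\nu_{n+1}(\beta)\leq\theta_n\|\beta\|_n$ for all $\beta$. If $n+1$ is special, this holds because the left side is at most $1\leq3\mu$.

Otherwise $l_{n+1}=2$, so $\chi(\beta)=1$ exactly when $\beta$ has type $1$ or $2$ on level $n$. For these types the left side is $\|\beta\|_{n+1}=\eta\|\beta\|_n$. For type $0$ it is $\eta^3=\eta\|\beta\|_n$. For $\beta\in2B$ it is $0$.
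\end{proof}

\subsection{An Upper Bound}

\begin{prop}\label{prop_upper}
There is an absolute constant $C$ with the following property. If $N$ is not special, $r\geq1$ and $S=\lceil3\cdot4^{K_N}\eta^Nr\rceil+4m_N$, then
\[\log\gamma(r)\leq C\,S\log(2+r/S).\]
\end{prop}

\begin{proof}
An element $g$ of length at most $r$ is represented by a word $w$ with at most $r$ spines, all of them roots. Put $W_n=\sum_{v\in\Omega(n)}\|w|_v\|$. Then $W_0\leq r$, and $W_{n+1}\leq\theta_nW_n+\mu m_{n+1}$ by Lemma \ref{lem_contract}. Since $2\theta_n+1\leq2l_{n+1}$ for all $n$, induction gives
\[W_n\leq\theta_0\cdots\theta_{n-1}\,r+2\mu m_{n+1}.\]
As $N$ is not special, we have $m_{N+1}=2m_N$ and
\[\theta_0\cdots\theta_{N-1}=(3/\eta)^{K_N}\eta^N\leq4^{K_N}\eta^N.\]
Each spine weighs at least $\mu>1/3$. So the words $w|_v$ with $v\in\Omega(N)$ have at most $S$ spines altogether. By Lemma \ref{lem_words}(a), the $\ell^1$-norms of these spines sum to at most $2r$.

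The element $g$ is determined by the following data.
\begin{enumerate}[(i)]
\item Its action on $\Omega(N)$. This is given by a power of $a_n$ for each vertex on each level $n<N$. There are at most $\prod_{n<N}l_n^{m_n}\leq2^{m_1+\dots+m_N}\leq2^{2m_N}$ possibilities.
\item The number of spines of each word $w|_v$, $v\in\Omega(N)$. There are at most $\binom{S+m_N}{m_N}\leq2^{S+m_N}$ possibilities.
\item The rooted factors of these words. There are at most $S+m_N$ of them, each equal to $1$ or $a_N$, which gives at most $2^{S+m_N}$ possibilities.
\item Their spines. Listed in order and padded with zeros, these form a point of $\Z^{2S}$ of $\ell^1$-norm at most $2r$. There are at most
\[2^{2S}\binom{2r+2S}{2S}\leq\bigl(2e(1+r/S)\bigr)^{2S}\]
such points.
\end{enumerate}
Multiplying these bounds and using $m_N\leq S$ proves the proposition.
\end{proof}

\subsection{A Lower Bound}

A \emph{pattern} is a finite sequence $P=(P_1,\dots,P_s)$ of classes of roots. For a level $n$ that is not special, put
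\[E_n(P)=\{a_nb_n(\beta_1)\cdots a_nb_n(\beta_s):\beta_i\in P_i\}\subseteq G_n,\qquad\|P\|_n=\sum_{i=1}^s\|\beta_i\|_n.\]
The weight $\|P\|_n$ does not depend on the choice of the $\beta_i\in P_i$, and $\eta^2s\leq\|P\|_n\leq s$. The next two lemmas move a pattern towards the root of the tree while increasing the number of elements that it represents.

\begin{lemma}\label{lem_binary}
Suppose that neither $n$ nor $n+1$ is special. For every pattern $P$ there is a pattern $P'$ with
\[\|P'\|_n=2\eta^{-1}\|P\|_{n+1}\qquad\text{and}\qquad|E_n(P')|\geq|E_{n+1}(P)|^2.\]
\end{lemma}

\begin{proof}
Write $a,b$ for $a_n,b_n$ and $\hat a,\hat b$ for $a_{n+1},b_{n+1}$. Let $\delta$ be the involution $(1,\hat a)\in\Aut T_n$. Consider a term $P_i$ of $P$ and two roots $\beta,\beta'\in P_i$.

If $\lambda_n$ does not vanish on $P_i$, then
\begin{equation}\label{eq_two}
a\,b(\beta')\,a\,b(\beta)=\bigl(\hat a\hat b(\beta),\ \hat b(\beta')\hat a\bigr)=\delta\,\bigl(\hat a\hat b(\beta),\ \hat a\hat b(\beta')\bigr)\,\delta.
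\end{equation}
In this case we replace $P_i$ by the two terms $P_i,P_i$. Their total weight on level $n$ is $2\|\beta\|_n=2\eta^{-1}\|\beta\|_{n+1}$.

If $\lambda_n$ vanishes on $P_i$, let $Q,Q'$ be the other two classes, in a fixed order. Write $\beta'=\sigma+\sigma'$ with $\sigma\in Q$ and $\sigma'\in Q'$. Then
\begin{equation}\label{eq_three}
a\,b(\sigma)\,a\,b(\beta)\,a\,b(\sigma')=\bigl(\hat a\hat b(\beta)\hat a,\ \hat b(\beta')\bigr)a=\delta\,\bigl(\hat a\hat b(\beta),\ \hat a\hat b(\beta')\bigr)a\,\delta.
\end{equation}
In this case we replace $P_i$ by the three terms $Q,P_i,Q'$. Their total weight on level $n$ is $1+\eta+\eta^2=2\eta^{-1}$, while $\|\beta\|_{n+1}=1$.

The resulting pattern $P'$ has the stated weight. By \eqref{eq_two} and \eqref{eq_three}, the set $\delta E_n(P')\delta$ contains every product
\[\prod_{i=1}^s\bigl(\hat a\hat b(\beta_i),\ \hat a\hat b(\beta_i')\bigr)a^{\epsilon_i},\qquad\beta_i,\beta_i'\in P_i,\]
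where $\epsilon_i\in\{0,1\}$ depends only on $P_i$. Moving the letters $a$ to the right merely exchanges $\beta_i$ and $\beta_i'$ for a fixed set of indices $i$. Hence $\delta E_n(P')\delta$ contains $(u,u')a^{\epsilon_1+\dots+\epsilon_s}$ for all $u,u'\in E_{n+1}(P)$.
\end{proof}

\begin{lemma}\label{lem_special}
Suppose that $n+1$ is special and put $l=l_{n+1}$. For every pattern $P$ there is a pattern $P'$ with
\[\|P'\|_n\leq2l\eta^{-2}\|P\|_{n+2}\qquad\text{and}\qquad|E_n(P')|\geq|E_{n+2}(P)|^{l/2}.\]
\end{lemma}

\begin{proof}
Let $P$ have $s$ terms, and fix roots $\sigma,\sigma'$ with $\lambda_{n+1}(\sigma)=1$ and $\lambda_n(\sigma')=-1$. For each even $j\in\{1,\dots,l\}$ choose an element
\[u_j=\prod_{i=1}^sa_{n+2}b_{n+2}(\beta_{i,j})\in E_{n+2}(P),\qquad\beta_{i,j}\in P_i.\]
For odd $j$ put $\beta_{i,j}=\sigma$. With all products taken in increasing order of the indices, let
\[h=\prod_{i=1}^s\prod_{j=1}^la_{n+1}^{-1}b_{n+1}(\beta_{i,j})\in G_{n+1}.\]
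The spine $\beta_{i,j}$ of this word is in position $j$ modulo $l$. For even $j$, rule \eqref{eq_rule} writes down $a_{n+2}$ and then $b_{n+2}(\beta_{i,j})$ at the vertex $j$, for each $i$ in turn. Thus $h|_j=u_j$. Now let
\[g=\prod_{i=1}^s\prod_{j=1}^la_nb_n(\sigma')\,a_nb_n(\beta_{i,j})\in G_n.\]
Each factor of this double product fixes the first level and has section $a_{n+1}^{-1}b_{n+1}(\beta_{i,j})$ at $0$. So $g|_0=h$, and $g$ determines all $l/2$ elements $u_j$.

The element $g$ lies in $E_n(P')$ for a pattern $P'$ with $2ls$ terms that does not depend on the choice of the $u_j$. Finally, $\|P'\|_n\leq2ls\leq2l\eta^{-2}\|P\|_{n+2}$.
\end{proof}

\begin{prop}\label{prop_lower}
Put $\rho_N=m_N\eta^{-N}$. If $N$ is not special, then
\[\log_2\gamma(4\rho_N)\geq4^{-K_N}m_N.\]
\end{prop}

\begin{proof}
Start on level $N$ with a pattern $P$ that has one term. Then $\|P\|_N\leq1$, and $|E_N(P)|=2$ by Lemma \ref{lem_faithful}. Move it to level $0$, using Lemma \ref{lem_special} to cross each special level and Lemma \ref{lem_binary} for all other steps.

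Lemma \ref{lem_binary} multiplies the weight by $l_n\eta^{-1}$ and $\log_2|E|$ by at least $l_n$. Lemma \ref{lem_special} multiplies the weight by at most $l_nl_{n+1}\eta^{-2}$ and $\log_2|E|$ by at least $l_nl_{n+1}/4$. We arrive at a pattern $P'$ with
\[\|P'\|_0\leq\rho_N\qquad\text{and}\qquad\log_2|E_0(P')|\geq4^{-K_N}m_N.\]
It has at most $\eta^{-2}\rho_N$ terms. Hence the elements of $E_0(P')$ have length at most $2\eta^{-2}\rho_N\leq4\rho_N$.
\end{proof}

\subsection{The Growth of $H$}

\begin{theorem}\label{thm_intermediate}
For every choice of the sequence $(e_k)$, the RFRS branch group $H$ has intermediate growth.
\end{theorem}

\begin{proof}
Fix a level $N$ that is not special and put $d_N=3\cdot4^{K_N}\eta^N$. Letting $r\to\infty$ in Proposition \ref{prop_upper} gives
\[\limsup_{r\to\infty}\frac{\log\gamma(r)}r\leq C\,d_N\log(2+1/d_N).\]
Since $K_N\leq\sqrt N$, we have $d_N\to0$, and the right side tends to $0$ as $N\to\infty$. So the growth is subexponential.

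On the other hand, $m_N\geq2^N$ implies that $4^{-K_N}m_N/\log(4\rho_N)\to\infty$. By Proposition \ref{prop_lower} the growth is not bounded by any polynomial.
\end{proof}

\begin{theorem}\label{thm_exponent}
For every $\alpha\in[\alpha_0,1)$ the sequence $(e_k)$ can be chosen such that
\[\lim_{r\to\infty}\frac{\log\log\gamma_H(r)}{\log r}=\alpha.\]
\end{theorem}

\begin{proof}
There is a unique $\kappa\geq1$ with $\alpha=\kappa/(\kappa-\log_2\eta)$. Take $e_k=\lceil2(\kappa-1)k+\sqrt k\,\rceil$. Then
\[\log_2m_N=N+\sum_{k\geq2,\ k^2<N}(e_k-1)=\kappa N+o(N),\]
and therefore $\log_2\rho_N=(\kappa-\log_2\eta)N+o(N)$.

Given a large $r$, choose levels $N<N'\leq N+2$ that are not special and satisfy $4\rho_N\leq r<4\rho_{N'}$. We apply Proposition \ref{prop_lower} on level $N$. We apply Proposition \ref{prop_upper} on level $N'$, where $S\leq16\cdot4^{K_{N'}}m_{N'}$. This gives
\[4^{-K_N}m_N\log2\ \leq\ \log\gamma(r)\ \leq\ 16C\cdot4^{K_{N'}}m_{N'}\log(2+r).\]
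Both bounds are $2^{\kappa N+o(N)}$, while $\log_2r=(\kappa-\log_2\eta)N+o(N)$. So $\log\log\gamma(r)/\log r$ tends to $\alpha$, and the same holds for $\gamma_H$.
\end{proof}

The limit in Theorem \ref{thm_exponent} is invariant under quasi-isometries, which gives the following.

\begin{cor}
There are continuum many quasi-isometry classes of finitely generated RFRS branch groups of intermediate growth.
\end{cor}

\begin{theorem}\label{thm_fast}
Let $f\colon[1,\infty)\to[1,\infty)$ be non-decreasing with $\log f(r)/r\to0$. Then $(e_k)$ can be chosen such that $\gamma_H\not\preccurlyeq f$.
\end{theorem}

\begin{proof}
For $k\geq2$ let $N=k^2+1$, which is not special, and put $t_k=4^{-K_N}\eta^N\log2$. This number does not depend on the sequence. Choose $e_k\geq k$ so large that $\log f(4ky)<t_ky$ for all $y\geq2^{e_k}$. Since $\rho_N\geq2^{e_k}$, Proposition \ref{prop_lower} gives
\[\log\gamma(4\rho_N)\geq t_k\rho_N>\log f(4k\rho_N).\]
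This holds for every $k$. Hence $\gamma\not\preccurlyeq f$, and so $\gamma_H\not\preccurlyeq f$.
\end{proof}

\end{document}
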